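\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Capa}{\operatorname{Cap}_\alpha}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\par\nobreak\smallskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Translates and spectral synthesis in Dirichlet spaces on the polytorus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Wiener's closure of translates problem in $\ell^2(\Z^d)$ with the product weights $\prod_i(1+|n_i|)^{\alpha_i}$, $0<\alpha_i<2$, and in particular in the harmonic Dirichlet space of the polydisc. The translates of a sequence are complete if and only if its Fourier series vanishes only on a set of zero product capacity. In contrast, Beurling's theorem on spectral synthesis fails in all of these spaces when $d\geq2$. We determine the exact order of the failure: products of $d$ functions vanishing on a set admit synthesis, while products of $d-1$ need not. The examples are analytic, and show that an outer multiplier of the Dirichlet space of the bidisc need not generate the same invariant subspace as its square.
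\end{abstract}

\maketitle

\section{Background}

\subsection{Translates and synthesis on the circle}
For $0<\alpha<2$, let $\hil^\alpha(\T)$ be the space of functions on the unit circle with
\[
\sum_{n\in\Z}|\widehat f(n)|^2(1+|n|)^\alpha<\infty.
\]
Translating the sequence $\widehat f$ amounts to multiplying $f$ by a power $\zeta^n$, $n\in\Z$, and $f$ is called \emph{bicyclic} if these multiples span a dense subspace. Wiener \cite{Wiener} characterized the bicyclic elements of unweighted $\ell^1$ and $\ell^2$ by the size of their zero sets, and asked about other spaces. Such a characterization need not exist: Lev and Olevskii \cite{LO} proved that there is none in $\ell^p$ for $1<p<2$. In the harmonic Dirichlet space $\hil^1(\T)$, zero sets determine everything.

\begin{thm}[Richter--Ross--Sundberg, \cite{RRS}]\label{THM:RRS}
Every closed subspace of $\hil^1(\T)$ invariant under multiplication by $\zeta$ and $\overline\zeta$ consists of all functions which vanish on a certain set, up to logarithmic capacity zero. In particular, a function is bicyclic if and only if its zero set has logarithmic capacity zero.
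\end{thm}

This extends the theorem on \emph{spectral synthesis} going back to Beurling \cite{Beurling} and Beurling--Deny \cite{BD}: a function which vanishes quasi-everywhere on a compact set $E$ is a limit of smooth functions vanishing near $E$. Dually, a distribution of finite energy supported in $E$ is a limit of measures supported in $E$. Hedberg, Wolff and Netrusov obtained the corresponding results for isotropic Sobolev spaces, see \cite[Chapters 9--10]{AH}. Recently, Bergqvist, Limani and Malman \cite[Theorem 2.4]{BLM} proved the capacity criterion for bicyclicity of continuous functions for a wide class of weights on $\Z$.

For the unilateral shift on the analytic Dirichlet space, the capacity criterion was conjectured by Brown and Shields \cite{BS}, and has now been disproved by Chen, Fang and Guo \cite{CFG}. The following form of synthesis does hold there.

\begin{thm}[Richter--Sundberg, {\cite[Theorem 4.3]{RS}}]\label{THM:RS}
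If $f$ is an outer multiplier of the Dirichlet space of the disc, then $f$ and $f^2$ generate the same shift invariant subspace.
\end{thm}

The bilateral results on the circle rest on the Douglas formula
\begin{equation}\label{EQ:Douglas}
\sum_{n\in\Z}|\widehat f(n)|^2(1+|n|)^\alpha\asymp\|f\|_{L^2}^2+\int_\T\int_\T\frac{|f(\zeta)-f(\xi)|^2}{|\zeta-\xi|^{1+\alpha}}\,dm(\zeta)\,dm(\xi).
\end{equation}
It shows that Lipschitz functions act by composition, so that one can truncate potentials and divide by $f$ away from its zeros.

\subsection{Several parameters}
The Dirichlet space of the polydisc is the tensor product of one-variable Dirichlet spaces, and its exceptional sets are measured by a product capacity. B\'en\'eteau, Condori, Liaw, Seco and Sola \cite{BCLSS} showed that cyclic functions on the bidisc have boundary zero sets of capacity zero, and asked for a converse for outer functions. In view of \cite{CFG}, it is the bilateral form of this question that can have a positive answer. We are thus led to two problems.

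\medskip
\emph{Is a function in the harmonic Dirichlet space of the polydisc bicyclic whenever its zero set has capacity zero? Does spectral synthesis hold in this space?}
\medskip

As far as we know, the first problem has been open in every dimension $d\geq2$, and the second for $d=2,3$. For $d\geq4$, synthesis fails for an elementary reason recalled after Theorem~\ref{THM:FAIL}.

The obstacle is that composition is no longer bounded. To see this, take $0\leq\chi\leq1$ of small norm in $\hil^1(\T)$ and equal to $1$ on an arc, and take $|a|\leq1$ supported in that arc with $\|a\|=1/\|\chi\|$. Then $f=a\otimes\chi+\chi\otimes a$ has norm and modulus at most $2$, while the norm of $f^2$ is of order $\|\chi\|^{-2}$. The maximum principle for potentials fails as well \cite{AMPS}. Carleson measures have been characterized in spite of these difficulties, in \cite{AMPS} for $d=2$, in \cite{MPVZ} for $d=3$, and in \cite{PP} for all $d$. Our arguments do not use those characterizations.

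\subsection{The setting}
Throughout, we fix $d\geq1$ and $\alpha=(\alpha_1,\dots,\alpha_d)\in(0,2)^d$. Let $m$ be normalized Lebesgue measure on $\T^d$, and let $\hil^\alpha$ consist of the functions $f\in L^2(\T^d)$ with
\[
\|f\|_\alpha^2:=\sum_{n\in\Z^d}|\widehat f(n)|^2\prod_{i=1}^d(1+|n_i|)^{\alpha_i}<\infty.
\]
Its dual is the space of distributions $\hil^{-\alpha}$ defined by the reciprocal weight. The harmonic Dirichlet space is the case $\alpha=(1,\dots,1)$. We identify $f$ with its Poisson extension to $\D^d$. For $\zeta\in\T^d$, the value $f(\zeta)$ is the limit of $f(r\zeta)$ as $r\to1-$, where it exists, and
\[
Z(f):=\{\zeta\in\T^d:f(\zeta)=0\}.
\]
A \emph{multiplier} is a bounded function $\varphi$ such that $f\mapsto\varphi f$ is bounded on $\hil^\alpha$.

On the closed polydisc, consider the kernel and the potentials
\begin{equation}\label{EQ:G}
G(z):=\prod_{i=1}^d\Re(1-z_i)^{\alpha_i/2-1}\asymp\prod_{i=1}^d|1-z_i|^{\alpha_i/2-1},\qquad Gg(z):=\int_{\T^d}G(z\overline\xi)g(\xi)\,dm(\xi),
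\end{equation}
where $G(z)=+\infty$ if some $z_i=1$. Since $\widehat G(n)\asymp\prod_i(1+|n_i|)^{-\alpha_i/2}$, the map $g\mapsto Gg$ is an isomorphism of $L^2(\T^d)$ onto $\hil^\alpha$. The capacity of $E\subseteq\T^d$ is
\[
\Capa(E):=\inf\{\|g\|_{L^2}^2:\ g\geq0,\ Gg\geq1\text{ on }E\}.
\]
Sets of capacity zero are called \emph{polar}, and \emph{q.e.} means outside a polar set. By the usual duality \cite[Chapter 2]{AH}, a Borel set is non-polar precisely when it carries a probability measure belonging to $\hil^{-\alpha}$. For $\alpha=(1,\dots,1)$, we thus recover the null sets of the product logarithmic capacity.

An \emph{invariant subspace} is a closed subspace $\M\subseteq\hil^\alpha$ with $\zeta^n\M\subseteq\M$ for all $n\in\Z^d$. We write $[f]$ for the smallest one containing $f$, so that $f$ is bicyclic when $[f]=\hil^\alpha$. The zero set of $\M$ is
\[
Z(\M):=\bigcap_kZ(f_k),
\]
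where $(f_k)_k$ is a dense sequence in $\M$. By Lemma~\ref{LEM:QE} below, every element of $\M$ vanishes q.e.\ on $Z(\M)$. Hence $Z(\M)$ is well defined up to polar sets, and we shall not distinguish zero sets which differ by a polar set. The same lemma gives $Z([f])=Z(f)$.

\section{Main results}

\subsection{The closure of translates}
Our first result answers the first problem affirmatively.

\begin{thm}\label{THM:BICYCLIC}
A function $f\in\hil^\alpha$ is bicyclic if and only if $\Capa(Z(f))=0$.
\end{thm}

No continuity or boundedness of $f$ is assumed. The theorem is a special case of a result on arbitrary invariant subspaces, to which we now turn.

\subsection{Synthesis of order $d$}
For $Z\subseteq\T^d$ and $k\geq1$, let $I_k(Z)$ be the closed linear span in $\hil^\alpha$ of all products of $k$ multipliers which vanish q.e.\ on $Z$. These are invariant subspaces, and they decrease with $k$.

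\begin{thm}\label{THM:SYNTH}
Let $\M\subseteq\hil^\alpha$ be an invariant subspace, and let $Z=Z(\M)$.
\begin{enumerate}
\item[(i)] If $g_1,\dots,g_d\in\hil^\alpha$ vanish q.e.\ on $Z$ and $g_1\cdots g_d\in\hil^\alpha$, then $g_1\cdots g_d\in\M$.
\item[(ii)] We have
\[
I_d(Z)\subseteq\M\subseteq I_1(Z)=\{f\in\hil^\alpha:f=0\text{ q.e.\ on }Z\}.
\]
Every $I_k(Z)$ has zero set $Z$, and $I_k(Z)=I_d(Z)$ for all $k\geq d$.
\end{enumerate}
Moreover, for compact $E\subseteq\T^d$, the closure of $C_0^\infty(\T^d\setminus E)$ in $\hil^\alpha$ is $I_d(E)$.
\end{thm}

Thus $I_d(Z)$ and $I_1(Z)$ are the smallest and the largest invariant subspace with zero set $Z$. For $d=1$ they coincide, and we recover Theorem~\ref{THM:RRS}.

\subsection{Failure of synthesis}
The number $d$ in Theorem~\ref{THM:SYNTH} cannot be lowered for any $\alpha$.

\begin{thm}\label{THM:FAIL}
Let $d\geq2$. There is a multiplier $f$ of $\hil^\alpha$, H\"older continuous on $\overline\D{}^d$ and analytic with $\Re f>0$ in $\D^d$, such that $f^{d-1}\notin[f^d]$. The compact set $E=Z(f)$ has the following properties:
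\begin{enumerate}
\item[(i)] $I_1(E)\supsetneq I_2(E)\supsetneq\dots\supsetneq I_d(E)$.
\item[(ii)] $E$ supports a distribution in $\hil^{-\alpha}$ which is not a limit in $\hil^{-\alpha}$ of measures supported in $E$.
\end{enumerate}
\end{thm}

For comparison, the $k$-th normal derivative of Haar measure on $\{\zeta_1\cdots\zeta_d=1\}$ lies in $\hil^{-\alpha}$ exactly when $\sum_i\alpha_i>2k+1$. This example, in the spirit of Schwartz \cite{Schwartz}, disproves synthesis when $\sum_i\alpha_i>3$. It gives nothing for the Dirichlet space of the bidisc or the tridisc, and only about half of the true order in higher dimensions. The true order depends on the number of parameters alone, however small the $\alpha_i$ may be.

The example also bears on the analytic space $\hil^\alpha_A$, which consists of the elements of $\hil^\alpha$ that are analytic in $\D^d$. Let $[f]_A$ be the closure of the analytic polynomial multiples of $f$. The stabilization of the chain $[f^k]_A$ has been studied for Besov spaces of the ball in \cite{APRSS}.

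\begin{thm}\label{THM:ANALYTIC}
If $f$ is a multiplier of $\hil^\alpha_A$ with $\Re f>0$ in $\D^d$, then $[f^d]_A=[f^{d+1}]_A$. For $d\geq2$, there is such a multiplier with
\[
[f]_A\supsetneq[f^2]_A\supsetneq\dots\supsetneq[f^d]_A.
\]
\end{thm}

Functions of positive real part are outer. Hence Theorem~\ref{THM:RS} fails on the bidisc.

\subsection{Notation and organization}
In Section~\ref{SEC:CALC} we construct potentials relative to which composition becomes bounded again. Section~\ref{SEC:INV} contains the proofs of Theorems~\ref{THM:BICYCLIC} and~\ref{THM:SYNTH}, and Section~\ref{SEC:FAIL} those of Theorems~\ref{THM:FAIL} and~\ref{THM:ANALYTIC}.

We write $X\lesssim Y$ for $X\leq CY$, and $X\asymp Y$ if also $Y\lesssim X$. In Section~\ref{SEC:CALC}, constants depend only on $\alpha$ unless stated otherwise.

\section{A calculus relative to potentials}\label{SEC:CALC}

The goal of this section is the following substitute for the action of Lipschitz functions.

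\begin{thm}\label{THM:CALC}
Let $f_1,\dots,f_n\in\hil^\alpha$ be real-valued and not all zero. Then there is a potential $u=Gg$, $g\geq0$, with
\[
|f_j|\leq u\quad\text{in }\D^d\quad(1\leq j\leq n),\qquad\|u\|_\alpha\lesssim\sum_{j=1}^n\|f_j\|_\alpha,
\]
which has the following property. Let $0\leq l\leq n$, and let $\Phi$ be a smooth complex function on $(0,\infty)\times\R^l$ whose partial derivatives of order $k=0,\dots,d$ satisfy
\begin{equation}\label{EQ:symbol}
|D^k\Phi(t,x)|\leq Mt^{-k}\qquad\text{whenever }|x_1|,\dots,|x_l|\leq t.
\end{equation}
Then $\Phi(u,f_1,\dots,f_l)$ is a multiplier of norm at most $C(\alpha,l)M$.
\end{thm}

In particular, every element of $\hil^\alpha$ is a quotient of two multipliers. For spaces with a complete Pick kernel, such a representation is proved in \cite{AHMR}. The kernels of the polydisc are not of that type.

\subsection{Boundary values}
We begin with some standard facts, whose proofs need no maximum principle.

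\begin{lemma}\label{LEM:QE}\
\begin{enumerate}
\item[(i)] Given countably many $f_j\in\hil^\alpha$ and a polar set $Y$, there is a non-zero $h\geq0$ in $L^2$ such that $Gh=\infty$ on $Y$, and each $f_j$ is defined and continuous on each of the compact sets $\{\zeta\in\T^d:Gh(\zeta)\leq\lambda\}$. In particular, $f_j(\zeta)$ exists q.e.
\item[(ii)] If $f_n\to f$ in $\hil^\alpha$, then a subsequence converges to $f$ q.e.
\item[(iii)] If $\varphi$ is a multiplier and $f\in\hil^\alpha$, then $(\varphi f)(\zeta)=\varphi(\zeta)f(\zeta)$ q.e.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\geq0$ in $L^2$, the potential $Gh$ is lower semicontinuous, and $\{Gh=\infty\}$ is polar. Since $G(r\zeta)\lesssim G(\zeta)$, dominated convergence shows that $f=Gg$ has the radial limit $Gg(\zeta)$ wherever $G|g|(\zeta)<\infty$. If $\|g_n-g\|_{L^2}\leq4^{-n}$ and $h=|g|+\sum_n2^n|g_n-g|$, then $Gg_n\to Gg$ uniformly on each set $\{Gh\leq\lambda\}$. This gives (ii). Taking trigonometric polynomials $g_n$, it also gives the continuity in (i) for a single function. For the set $Y$, we sum functions $h_n\geq0$ with $\|h_n\|_{L^2}\leq2^{-n}$ and $Gh_n\geq1$ on $Y$. Adding all the resulting functions with small positive coefficients proves (i).

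The identity in (iii) is clear for two trigonometric polynomials. By (ii), it extends to the product of a trigonometric polynomial and an element of $\hil^\alpha$, such as $\varphi$. Approximating $f$ by trigonometric polynomials and using (ii) once more finishes the proof.
\end{proof}

\subsection{A dyadic description of the norm}
Let $\Q$ be the set of products $Q=Q_1\times\dots\times Q_d$ of half-open dyadic arcs, the circle itself being the arc of length $1$. The boxes
\[
W_Q:=\{(r_1\zeta_1,\dots,r_d\zeta_d):\ \zeta\in Q,\ 1-|Q_i|\leq r_i<1-|Q_i|/2\}
\]
partition $\D^d$. For $A\subseteq\{1,\dots,d\}$, set
\[
\sigma_A(Q):=\prod_{i\in A}|Q_i|^{(\alpha_i-1)/2},\qquad w_A(Q):=\prod_{i\in A}|Q_i|^{(3-\alpha_i)/2}.
\]
For a non-negative function $c$ on $\Q$, define
\[
T_Ac(Q):=\sum_R\sigma_A(R)c(R),
\]
summing over the $R\in\Q$ with $R_i\supseteq Q_i$ for $i\in A$ and $R_i=Q_i$ for $i\notin A$. Let $T_A^*$ be the transposed matrix, and $K_A:=T_AT_A^*$. Operators and weights belonging to disjoint index sets commute.

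Let $\Delta_A$ be the set of operators $\prod_{i\in A}\partial^{(i)}$, where each $\partial^{(i)}$ is the identity, $\partial/\partial x_i$ or $\partial/\partial y_i$, and $x_i,y_i$ are the real coordinates of $z_i$. For $F\in C^\infty(\D^d)$, put
\[
\langle F\rangle_A(Q):=\sum_{\partial\in\Delta_A}\sup_{W_Q}|\partial F|.
\]
The subscript $A$ is omitted when $A=\{1,\dots,d\}$, and $\|\cdot\|_2$ is the norm of $\ell^2(\Q)$. For disjoint sets $A,A'$ we have
\begin{equation}\label{EQ:radial}
\langle F\rangle_{A'}\leq T_A\big(w_A\langle F\rangle_{A\cup A'}\big).
\end{equation}
Indeed, for $A=\{i\}$ this follows by integrating along the radius from $0$ to $z_i$, since $\sigma_A(R)w_A(R)=|R_i|$. The general case follows by iteration.

\begin{lemma}\label{LEM:TRACE}
For $f\in\hil^\alpha$ we have $\|w\langle f\rangle\|_2\lesssim\|f\|_\alpha$. Conversely, if $F\in C^\infty(\D^d)$ and $F(r\,\cdot)\to F^*$ in $L^1(\T^d)$ as $r\to1-$, then $\|F^*\|_\alpha\lesssim\|w\langle F\rangle\|_2$.
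\end{lemma}

\begin{proof}
Let $dV=\prod_i(1-|z_i|)^{1-\alpha_i}dx_i\,dy_i$, so that $V(W_Q)\asymp w(Q)^2$. In one variable, $f$ and its first derivatives have $L^2(V)$-norms $\lesssim\|f\|_\alpha$, as one sees from the Fourier series. Taking tensor products gives $\|\partial f\|_{L^2(V)}\lesssim\|f\|_\alpha$ for $\partial\in\Delta$. Since $\partial f$ is harmonic in each variable, $\sup_{W_Q}|\partial f|^2$ is bounded by a constant times the mean of $|\partial f|^2$ over a slightly enlarged box. The enlarged boxes have bounded overlap, and the first claim follows.

For the converse, let $0<a<2$, $N\geq1$, $J=[1-1/(2N),1)$ and $\psi\in C^1[1/2,1)$. For $r,s\in J$ we have $|\psi(r)|\leq|\psi(s)|+\int_J|\psi'|$. We apply the Cauchy--Schwarz inequality to the integral, and average over $s$ with the weight $(1-s)^{1-a}$, to get
\[
N^a|\psi(r)|^2\leq C(a)\int_{1/2}^1\big(|\psi'(s)|^2+N^2|\psi(s)|^2\big)(1-s)^{1-a}\,ds,\qquad r\in J.
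\]
Apply this in each variable, with $a=\alpha_i$ and $N=1+|n_i|$, to the $n$-th Fourier coefficient of $\zeta\mapsto F(r_1\zeta_1,\dots,r_d\zeta_d)$. Let $r_1=\dots=r_d\to1$ and sum over $n$. A factor $n_i$ corresponds to an angular derivative, so Parseval's identity gives
\[
\|F^*\|_\alpha^2\lesssim\sum_{\partial\in\Delta}\int_{\D^d}|\partial F|^2\,dV\lesssim\|w\langle F\rangle\|_2^2.\qedhere
\]
\end{proof}

For a positive function $u$ on $\D^d$, we write $u_*(Q):=\inf_{W_Q}u$.

\begin{lemma}\label{LEM:POT}\
\begin{enumerate}
\item[(i)] If $u=Gg$ with $g\geq0$, then $u_*(R)\lesssim u_*(Q)$ whenever $Q\subseteq R$.
\item[(ii)] For every $c\geq0$ in $\ell^2(\Q)$ there is $g\geq0$ with $\|g\|_{L^2}\lesssim\|c\|_2$ and $Tc\leq(Gg)_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z\in W_R$ and $z'\in W_Q$, then $|z_i-z_i'|\lesssim|R_i|\lesssim1-|z_i|$. Hence $|\xi_i-z_i'|\lesssim|\xi_i-z_i|$ for all $\xi\in\T^d$, and (i) follows from \eqref{EQ:G}.

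For (ii), let $g=\big(\sum_Rc(R)^21_R/m(R)\big)^{1/2}$. Then $\|g\|_{L^2}=\|c\|_2$, and
\[
\sigma(R)c(R)\leq\prod_i|R_i|^{\alpha_i/2-1}\int_Rg\,dm.
\]
If $z\in W_Q$, then a dyadic arc $R_i$ containing both $Q_i$ and $\xi_i$ has length $\gtrsim|\xi_i-z_i|$. Summing over $R\supseteq Q$, we get a geometric series in each variable, so $Tc(Q)\lesssim Gg(z)$. It remains to multiply $g$ by a constant.
\end{proof}

\subsection{A scaling lemma}
The next lemma is a form of the symmetric scaling of non-negative matrices, see Sinkhorn \cite{Sinkhorn} and Marshall--Olkin \cite{MO}. Its conclusion is useful because it survives summation. By the Cauchy--Schwarz inequality, non-negative functions on $\Q$ satisfy
\begin{equation}\label{EQ:cone}
c_\nu^2\leq\rho_\nu\,K_A\rho_\nu\ \text{ for all }\nu\quad\Longrightarrow\quad\Big(\sum_\nu c_\nu\Big)^2\leq\Big(\sum_\nu\rho_\nu\Big)\,K_A\Big(\sum_\nu\rho_\nu\Big).
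\end{equation}

\begin{lemma}\label{LEM:SCALE}
Let $c\geq0$ belong to $\ell^2(\Q)$, and let $A\subseteq\{1,\dots,d\}$. There are non-negative functions $\rho,c'$ on $\Q$ with
\[
(T_{A^c}c)^2\leq\rho\,K_A\rho,\qquad K_A\rho=Tc',\qquad\|c'\|_2\leq2\|c\|_2.
\]
\end{lemma}

\begin{proof}
Suppose first that $c$ has finite support $\mathcal S$. Over the functions $r$ which are positive on $\mathcal S$ and zero elsewhere, maximize
\[
\sum_{Q\in\mathcal S}c(Q)^2\log r(Q)-\frac12\sum_{Q\in\mathcal S}r(Q)K_Ar(Q).
\]
The symmetric matrix $K_A$ has non-negative entries and a positive diagonal, so the maximum is attained. Differentiating at the maximum gives $c^2=r\,K_Ar$, and summing this identity gives $\|T_A^*r\|_2=\|c\|_2$.

A general $c$ is a sum of finitely supported $c_\nu\geq0$ with $\sum_\nu\|c_\nu\|_2\leq2\|c\|_2$. By \eqref{EQ:cone}, we obtain $r\geq0$ with $c^2\leq r\,K_Ar$ and $\|T_A^*r\|_2\leq2\|c\|_2$. Put $\rho=T_{A^c}r$ and $c'=T_A^*r$. Then $K_A\rho=T_{A^c}K_Ar=Tc'$, and the Cauchy--Schwarz inequality gives
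\[
(T_{A^c}c)^2\leq(T_{A^c}r)(T_{A^c}K_Ar)=\rho\,K_A\rho.\qedhere
\]
\end{proof}

\subsection{Construction of the majorant}

\begin{proof}[Proof of Theorem~\ref{THM:CALC}]
\step{1}{A potential which controls its own derivatives}
We iterate in the manner of Rubio de Francia \cite{RdF}. Start from $c_0=\sum_jw\langle f_j\rangle$. Given $c_\nu$, apply Lemma~\ref{LEM:SCALE} for every $A$, and then Lemma~\ref{LEM:POT}(ii). This yields functions $\rho_{A,\nu}\geq0$ and a single potential $u_{\nu+1}=Gg_{\nu+1}$, $g_{\nu+1}\geq0$, such that for all $A$
\[
(T_{A^c}c_\nu)^2\leq\rho_{A,\nu}\,K_A\rho_{A,\nu},\qquad K_A\rho_{A,\nu}\leq(u_{\nu+1})_*,\qquad\|g_{\nu+1}\|_{L^2}\lesssim\|c_\nu\|_2.
\]
Set $c_{\nu+1}=w\langle u_{\nu+1}\rangle$. By Lemma~\ref{LEM:TRACE}, $\|c_{\nu+1}\|_2\leq C_0\|c_\nu\|_2$ for some $C_0=C_0(\alpha)\geq1$. With $\varepsilon=1/(2C_0)$, define
\[
u=\sum_{\nu\geq0}\varepsilon^\nu u_{\nu+1},\qquad c=\sum_{\nu\geq0}\varepsilon^\nu c_\nu,\qquad\rho_A=\sum_{\nu\geq0}\varepsilon^\nu\rho_{A,\nu}.
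\]
Then $\|u\|_\alpha\lesssim\|c_0\|_2\lesssim\sum_j\|f_j\|_\alpha$, and \eqref{EQ:cone} gives $(T_{A^c}c)^2\leq\rho_A\,K_A\rho_A$. Every $h\in\{u,f_1,\dots,f_n\}$ satisfies $w\langle h\rangle\leq c/\varepsilon$. Hence, by \eqref{EQ:radial},
\begin{equation}\label{EQ:control}
(w_A\langle h\rangle_A)^2\lesssim\rho_A\,K_A\rho_A,\qquad K_A\rho_A\leq u_*.
\end{equation}
Since $K_\emptyset$ is the identity, we also get $\langle f_j\rangle_\emptyset\leq Tc_0\leq\rho_\emptyset\leq u_*$. Thus $|f_j|\leq u$. In particular $u\neq0$, so $u$ is bounded below by a positive constant.

\step{2}{A Schur test}
We claim that for $h$ as above, every $A$, and every $y\geq0$ on $\Q$,
\begin{equation}\label{EQ:Schur}
\Big\|\frac{w_A\langle h\rangle_A}{u_*}\,T_Ay\Big\|_2\lesssim\|y\|_2.
\end{equation}
Write $\rho=\rho_A$, and let $y'=y^2/T_A^*\rho$ where the denominator is positive, and $y'=0$ elsewhere. By \eqref{EQ:control}, only those $Q$ with $\rho(Q)>0$ contribute. For such $Q$, we have $T_A^*\rho(R)>0$ for each $R$ occurring in $T_Ay(Q)$, so that $(T_Ay)^2\leq K_A\rho\cdot T_Ay'$ at $Q$. The square of the left side of \eqref{EQ:Schur} is therefore at most a constant times
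\[
\sum_{\rho(Q)>0}\frac{\rho(Q)}{K_A\rho(Q)}\,T_Ay(Q)^2\leq\sum_Q\rho(Q)\,T_Ay'(Q)=\sum_Ry'(R)\,T_A^*\rho(R)\leq\|y\|_2^2.
\]

\step{3}{Products of derivatives}
Fix a trigonometric polynomial $p$, extended to $\D^d$ as usual. By a \emph{$k$-product} we mean a function
\[
P=\partial_0p\cdot\partial_1h_1\cdots\partial_kh_k,
\]
where $h_j\in\{u,f_1,\dots,f_n\}$, $\partial_j\in\Delta_{A_j}$, and $A_0,\dots,A_k$ are pairwise disjoint. We prove by induction that
\begin{equation}\label{EQ:product}
\big\|w\,u_*^{-k}\langle P\rangle_\emptyset\big\|_2\lesssim\|p\|_\alpha,\qquad0\leq k\leq d.
\end{equation}
For $k=0$ this follows from Lemma~\ref{LEM:TRACE}. For $k\geq1$, write $P=P'\,\partial_kh_k$ and $A=A_k$. By \eqref{EQ:radial}, we have $\langle P'\rangle_\emptyset\leq T_A(w_A\langle P'\rangle_A)$. Lemma~\ref{LEM:POT}(i) allows us to move a negative power of $u_*$ inside $T_A$, and we obtain
\[
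w\,u_*^{-k}\langle P\rangle_\emptyset\lesssim\frac{w_A\langle h_k\rangle_A}{u_*}\;T_A\big(w\,u_*^{-(k-1)}\langle P'\rangle_A\big).
\]
By \eqref{EQ:Schur}, the norm of the right side is $\lesssim\|w\,u_*^{-(k-1)}\langle P'\rangle_A\|_2$. As $A$ is disjoint from $A_0,\dots,A_{k-1}$, the Leibniz rule expresses each $\partial P'$, $\partial\in\Delta_A$, as a sum of boundedly many $(k-1)$-products. This proves \eqref{EQ:product}.

\step{4}{Composition}
Let $F=\Phi(u,f_1,\dots,f_l)\,p$ in $\D^d$. For $\partial\in\Delta$, the derivative $\partial F$ is a sum of at most $C(d,l)$ terms. Each is a $k$-product multiplied by a partial derivative of $\Phi$ of order $k\leq d$, evaluated at $(u,f_1,\dots,f_l)$. By \eqref{EQ:symbol} and \eqref{EQ:product}, we have $\|w\langle F\rangle\|_2\leq C(\alpha,l)M\|p\|_\alpha$. The function $F$ is bounded, and its radial limit is $\Phi(u,f_1,\dots,f_l)\,p$ almost everywhere on $\T^d$. Lemma~\ref{LEM:TRACE} and the density of trigonometric polynomials complete the proof.
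\end{proof}

\section{Invariant subspaces and their zero sets}\label{SEC:INV}

We shall use repeatedly that a bounded sequence in $\hil^\alpha$ which converges in $L^1$ converges weakly. If its terms lie in an invariant subspace, then so does its limit.

\begin{lemma}\label{LEM:DIV}
Let $\M$ be an invariant subspace.
\begin{enumerate}
\item[(i)] If $\varphi$ is a multiplier, then $\varphi\M\subseteq\M$. If in addition $\varphi\in\M$, then $\varphi\hil^\alpha\subseteq\M$.
\item[(ii)] Every $f\in\hil^\alpha$ can be written as $f=\varphi v$, where $v\in\hil^\alpha$, $v\geq1$, and both $\varphi$ and $1/v$ are multipliers. Moreover, $Z(\varphi)=Z(f)$.
\item[(iii)] If $f,u\in\hil^\alpha$, the function $1/u$ is a multiplier, and $f/u\in\M$, then $f\in\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By rotation invariance, the Fej\'er means $\varphi_N$ of $\varphi$ have multiplier norms at most that of $\varphi$. For $f\in\M$, the functions $\varphi_Nf\in\M$ are thus bounded in $\hil^\alpha$, and they tend to $\varphi f$ in $L^1$. The second claim in (i) follows from the density of trigonometric polynomials.

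For (ii), let $v$ be the potential given by Theorem~\ref{THM:CALC} for $1,\Re f,\Im f$. Using $\Phi(t,x)=x_j/t$, we see that $1/v$ and $\varphi=f/v$ are multipliers. The zero sets agree by Lemma~\ref{LEM:QE}(iii), applied to $f=\varphi v$ and to $\varphi=(1/v)f$.

For (iii), write $f=\varphi v$ as in (ii). By (i), the multiplier $\varphi/u=(1/v)(f/u)$ belongs to $\M$. Hence $\varphi=(\varphi/u)u\in\M$, and finally $f=\varphi v\in\M$.
\end{proof}

The second step below follows the one-variable scheme of \cite[Proposition 4.1 and Theorem 2.4]{BLM}: one removes a neighborhood of the zeros by means of a small potential, and divides on the remaining set. Here Theorem~\ref{THM:CALC} takes the place of the Douglas formula.

\begin{proof}[Proof of Theorem~\ref{THM:SYNTH}]
Fix a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Write $\mathbf g=(g_1,\dots,g_d)$.

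\step{1}{Truncating the product}
Apply Theorem~\ref{THM:CALC} to $1$ and the real and imaginary parts of the $g_j$. We get a potential $u\geq1$ for which $1/u$ is a multiplier. For $0<\varepsilon<1$, let
\[
\Theta_\varepsilon(z)=z_1\cdots z_d\,\eta(|z|/\varepsilon),\quad z\in\mathbb C^d,\qquad b_\varepsilon=\Theta_\varepsilon(\mathbf g/u).
\]
The monomial $z_1\cdots z_d$ vanishes to order $d$ at the origin. Therefore the derivatives of $\Theta_\varepsilon$ of order at most $d$ are bounded on bounded sets, uniformly in $\varepsilon$. It follows that $\Theta_\varepsilon(x/t)$ satisfies \eqref{EQ:symbol} uniformly in $\varepsilon$, and the $b_\varepsilon$ are multipliers with bounded norms. They converge in $L^\infty$ to $u^{-d}g_1\cdots g_d$. Since $u\geq1$, we also have $b_\varepsilon=0$ almost everywhere on $\{|\mathbf g|<\varepsilon\}$.

Once we know that $b_\varepsilon\in\M$ for all $\varepsilon$, it follows that $u^{-d}g_1\cdots g_d\in\M$. Then (i) is obtained by $d$ applications of Lemma~\ref{LEM:DIV}(iii).

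\step{2}{Division outside a set of small capacity}
Fix $\varepsilon$, and let $(f_k)_k$ be the dense sequence in $\M$ defining $Z$. Choose $h$ as in Lemma~\ref{LEM:QE}(i) for the functions $g_j,f_k$ and the polar set $Z\setminus\bigcap_jZ(g_j)$. Let $\lambda>0$, and put $X=\{\zeta\in\T^d:Gh(\zeta)\leq\lambda\}$. The sets
\[
\big\{\zeta\in X:\ |\mathbf g(\zeta)|\geq\varepsilon,\ \ |f_1(\zeta)|^2+\dots+|f_n(\zeta)|^2\leq4/n^2\big\}
\]
are compact and decreasing. Their intersection is empty, because $\mathbf g=0$ on $X\cap Z$. Hence there is an $n$ such that $\mathbf f=(f_1,\dots,f_n)$ satisfies
\begin{equation}\label{EQ:away}
\eta(n|\mathbf f|)=1\quad\text{on }X\cap\{|\mathbf g|\geq\varepsilon\}.
\end{equation}

Now apply Theorem~\ref{THM:CALC} to $Gh/\lambda$ and the real and imaginary parts of $\tau f_1,\dots,\tau f_n$. If $\tau>0$ is small enough, the resulting potential $v$ satisfies
\[
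v\geq Gh/\lambda,\qquad\|v\|_\alpha\leq C(\alpha)\|h\|_{L^2}/\lambda.
\]
Put $\chi_\lambda=1-\eta(2v)$. This function vanishes almost everywhere outside $X$, and $0\leq1-\chi_\lambda\leq2v$. By the case $l=0$ of Theorem~\ref{THM:CALC}, it is a multiplier whose norm is bounded independently of $\lambda$ and $n$. The functions
\[
\varphi_k=\chi_\lambda\,\eta(n|\mathbf f|)\,\frac{\overline{f_k}}{|\mathbf f|^2},\qquad1\leq k\leq n,
\]
are multipliers too. Indeed, they are smooth functions of $(v,\tau\mathbf f)$ which have bounded derivatives and vanish for $v\geq1$, so \eqref{EQ:symbol} holds with some $M$. Their norms will play no role. By \eqref{EQ:away} and Lemma~\ref{LEM:DIV}(i),
\[
\chi_\lambda b_\varepsilon=\chi_\lambda b_\varepsilon\,\eta(n|\mathbf f|)=b_\varepsilon\sum_{k=1}^n\varphi_kf_k\in\M.
\]
As $\lambda\to\infty$, the left side stays bounded in $\hil^\alpha$ and tends to $b_\varepsilon$ in $L^2$. Hence $b_\varepsilon\in\M$, and (i) is proved.

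\step{3}{The extreme subspaces}
Part (i) gives $I_d(Z)\subseteq\M$. By Lemma~\ref{LEM:QE}, the elements of $\M$ and of every $I_k(Z)$ vanish q.e.\ on $Z$. Conversely, let $f$ vanish q.e.\ on $Z$, and write $f=\varphi v$ as in Lemma~\ref{LEM:DIV}(ii). Then $\varphi\in I_1(Z)$, and so $f\in I_1(Z)$. Moreover, $\varphi^k\in I_k(Z)$ has the same zero set as $f$. Letting $f$ run through a dense sequence in $\M$, we see that $I_k(Z)$ has zero set $Z$. We may thus apply (i) to the subspace $I_k(Z)$, which gives $I_d(Z)\subseteq I_k(Z)$ for all $k$. This proves (ii).

Finally, the closure of $C_0^\infty(\T^d\setminus E)$ is an invariant subspace with zero set $E$, so it contains $I_d(E)$. On the other hand, each $\phi\in C_0^\infty(\T^d\setminus E)$ equals $\phi\psi^{d-1}$ for some $\psi\in C_0^\infty(\T^d\setminus E)$. Smooth functions are multipliers, so $\phi\in I_d(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:BICYCLIC}]
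If $Z(f)$ is polar, then Theorem~\ref{THM:SYNTH}(i) applies to $\M=[f]$ and $g_1=\dots=g_d=1$. Hence $1\in[f]$, and $f$ is bicyclic. If $Z(f)$ is not polar, then $1\notin[f]$, since all elements of $[f]$ vanish q.e.\ on $Z(f)$.
\end{proof}

\section{Sets which fail synthesis}\label{SEC:FAIL}

\subsection{Reduction to one variable}
As in Malliavin's disproof of synthesis for the Wiener algebra \cite{Malliavin}, our distribution will be a derivative of the Dirac mass composed with a function $F$. We take $F$ to be a sum of functions of separate variables, and use that each variable contributes almost one derivative. Below, $H^\beta(\R)$ is the usual Sobolev space, and $B_*\nu$ is the image of a measure $\nu$ under a map $B$. We denote by $\Lambda$ the density of the sum of two independent uniform variables on $[0,1]$. It is Lipschitz and supported in $[0,2]$.

\begin{prop}\label{PROP:SMOOTHING}
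Let $0<a<2$ and $0<\beta<1$. There exist a probability measure $\mu$ on $\T$ and a function $B$, analytic with $\Im B>0$ in $\D$ and H\"older continuous of some order $\gamma>a/2$ on $\overline\D$, such that:
\begin{enumerate}
\item[(i)] $B$ maps the support of $\mu$ into $[0,2]$, and $B_*\mu$ has density $\Lambda$.
\item[(ii)] $\|B_*(p\mu)\|_{H^\beta(\R)}\leq C\|p\|_{\hil^a(\T)}$ for all trigonometric polynomials $p$.
\end{enumerate}
\end{prop}

We postpone the construction, and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{THM:FAIL}]
Fix $1-1/(2d)<\beta<1$. Let $B_i,\mu_i$ be given by Proposition~\ref{PROP:SMOOTHING} with $a=\alpha_i$, and set
\[
F(z)=B_1(z_1)+\dots+B_d(z_d)-d,\qquad f=-iF,\qquad\mu=\mu_1\times\dots\times\mu_d.
\]
Then $\Re f>0$ in $\D^d$, and $F$ is real on the support of $\mu$. By \eqref{EQ:Douglas} and the H\"older condition, $B_i$ multiplies $\hil^{\alpha_i}(\T)$. Hence $F$ is a multiplier of the tensor product $\hil^\alpha$.

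\step{1}{Smoothness of the image measures}
For a trigonometric polynomial $p$ on $\T^d$, consider
\[
U(\xi)=\int p(\zeta)\exp\Big(-i\sum_j\xi_jB_j(\zeta_j)\Big)d\mu(\zeta),\qquad\xi\in\R^d.
\]
The map $p\mapsto U$ is a tensor product of operators between Hilbert spaces, each bounded by Proposition~\ref{PROP:SMOOTHING}(ii). Thus
\[
\int_{\R^d}|U(\xi)|^2\prod_j(1+|\xi_j|)^{2\beta}\,d\xi\lesssim\|p\|_\alpha^2.
\]
Choose a Schwartz function $\kappa$ with $\int\kappa(s)e^{ist}ds=1$ for $t\in[0,2]$. Then $U=U*(\kappa\otimes\dots\otimes\kappa)$. The Cauchy--Schwarz inequality and the bound $1+|s|\leq(1+|\xi_j|)(1+|s-\xi_j|)$ give
\[
(1+|s|)^{2d\beta}|U(s,\dots,s)|^2\lesssim\int_{\R^d}|U(\xi)|^2\prod_j(1+|\xi_j|)^{2\beta}(1+|s-\xi_j|)^{2\beta}|\kappa(s-\xi_j)|\,d\xi.
\]
The Fourier transform of $F_*(p\mu)$ is $e^{ids}U(s,\dots,s)$. Integrating over $s$, we conclude that
\begin{equation}\label{EQ:push}
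\|F_*(p\mu)\|_{H^{d\beta}(\R)}\lesssim\|p\|_\alpha.
\end{equation}
By passing to Fej\'er means, \eqref{EQ:push} extends to all $p\in C(\T^d)\cap\hil^\alpha$.

\step{2}{The distribution}
Since $d\beta>d-1/2$, the measure $F_*(p\mu)$ has a density $\Pi p\in C^{d-1}(\R)$, and
\[
S(p):=(\Pi p)^{(d-1)}(0)
\]
extends to a bounded functional on $\hil^\alpha$. For trigonometric polynomials $p$, we have $\Pi(F^kp)(t)=t^k\,\Pi p(t)$. Therefore
\[
S(F^dp)=0,\qquad S(F^{d-1})=(d-1)!\,\Pi1(0).
\]
Here $\Pi1(0)>0$, as it is the density at $d$ of a sum of $2d$ independent uniform variables on $[0,1]$. Hence $S$ annihilates $[f^d]$ but not $f^{d-1}$.

The subspace $[f^d]$ has zero set $E$, so it contains $I_d(E)$ by Theorem~\ref{THM:SYNTH}. Thus $f^{d-1}\in I_{d-1}(E)\setminus I_d(E)$. If $I_k(E)=I_{k+1}(E)$ for some $k$, then multiplying by multipliers which vanish q.e.\ on $E$ gives $I_{k+1}(E)=I_{k+2}(E)$. This cannot happen for $k<d$, which proves (i).

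As $S$ annihilates $I_d(E)\supseteq C_0^\infty(\T^d\setminus E)$, it is supported in $E$. The function $f^{d-1}$ is continuous and vanishes on $E$. Passing to its Fej\'er means, we see that it is annihilated by every measure in $\hil^{-\alpha}$ supported in $E$. This proves (ii).
\end{proof}

\subsection{The construction}
The function $B$ will send a Cantor set onto an interval, in such a way that each piece of the Cantor set has a rescaled copy of $\Lambda$ as its distribution.

\begin{proof}[Proof of Proposition~\ref{PROP:SMOOTHING}]
We work in the upper half-plane, and pass to the disc at the end.

\step{1}{Parameters}
Let $\phi\geq0$ be a non-zero even function in $C_0^\infty(\{1<|t|<2\})$, and put
\[
q(z)=\int_\R\frac{\phi(t)}{t-z}\,dt,\qquad\Im z>0.
\]
Then $\Im q>0$, and $q$ extends smoothly to $\R$. It is real where $|x|\leq1$ or $|x|\geq2$, and is odd and strictly increasing on $[-1,1]$. We normalize $\phi$ so that $q(1)=5$, and fix $C_1\geq1$ with
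\[
|q(z)|\leq\frac{C_1}{1+|z|},\qquad|q'(z)|\leq\frac{C_1}{(1+|z|)^2},\qquad\Im z\geq0.
\]
Choose $\max(\beta,a/2)<\theta<1$. For a large integer $L$, set
\[
M=\lceil L^{2\theta/a-1}\rceil,\qquad n=(2L-1)M,\qquad s=4C_1(1+\log n),\qquad N=16C_1sLM.
\]
As $L\to\infty$, we have $N^{a/2}=L^{\theta+o(1)}$ and $N/(LM)=O(\log L)$. We may therefore fix $L$ so that
\begin{equation}\label{EQ:param}
N^{a/2}<L,\qquad L^\beta\Big(\frac N{LM}\Big)^{1/2}N^{-a/2}<1.
\end{equation}

\step{2}{The intervals}
Consider words in the $n$ letters $(j,l)$, where $0\leq j\leq2L-2$ and $1\leq l\leq M$. For $\omega=(j_1,l_1)\cdots(j_k,l_k)$, write $|\omega|=k$ and $t_\omega=\sum_{\nu\leq k}j_\nu L^{-\nu}$. We shall choose real points $x_\omega$, starting with $x_\emptyset=0$, and put
\[
J_\omega=[x_\omega-N^{-|\omega|},\,x_\omega+N^{-|\omega|}],\qquad b_k(z)=L^{-k}\sum_{|\omega|=k}q\big(N^k(z-x_\omega)\big),\qquad B^{(k)}=b_0+\dots+b_k.
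\]
The requirements on the words of length $k\geq1$ are the following:
\begin{enumerate}
\item[(a)] The open intervals with centers $x_\omega$ and radius $sN^{-k}$ are pairwise disjoint. Each lies in $J_{\omega^-}$, where $\omega^-$ is $\omega$ with its last letter removed.
\item[(b)] $|B^{(k-1)}(x_\omega)-t_\omega|\leq L^{-k}$.
\end{enumerate}

Suppose that these hold up to length $k\geq0$. For each $\nu\leq k$, the $n^\nu$ points $N^\nu x_\omega$ with $|\omega|=\nu$ are $1$-separated. Hence, on the closed half-plane,
\begin{equation}\label{EQ:bk}
|b_\nu|\leq2C_1(1+\nu\log n)L^{-\nu},\qquad|b_\nu'|\leq4C_1(N/L)^\nu.
\end{equation}
As $N\geq2L$, the function $B^{(k)}$ is Lipschitz with constant $\lambda_k:=8C_1(N/L)^k$. By (a), it is real on each $J_\omega$ with $|\omega|=k$.

Let $|\omega|=k$ and $x\in J_\omega$. Group the words $\omega'\neq\omega$ of length $k$ according to the first position $\nu$ at which they differ from $\omega$. For a given $\nu$, the points $x_{\omega'}$ lie in fewer than $n$ intervals of generation $\nu$, each containing $n^{k-\nu}$ of them. By (a), the $r$-th of these intervals on either side of $x$ is at distance at least $rsN^{-\nu}$ from $x$. Since $n\leq N/2$, we get
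\[
\sum_{\omega'\neq\omega}\big|q\big(N^k(x-x_{\omega'})\big)\big|\leq\sum_{\nu=1}^k\Big(\frac nN\Big)^{k-\nu}\frac{2C_1(1+\log n)}s\leq1.
\]
Together with (b) and the inequality $\lambda_{k-1}N^{-k}\leq L^{-k}$, this gives
\[
\big|B^{(k)}(x)-t_\omega-L^{-k}q\big(N^k(x-x_\omega)\big)\big|\leq3L^{-k},\qquad x\in J_\omega.
\]
For $k=0$ the left side is zero. Since $q(\pm1)=\pm5$, the function $B^{(k)}$ is at most $t_\omega-2L^{-k}$ at the left endpoint of $J_\omega$, and at least $t_\omega+2L^{-k}$ at the right endpoint. So there are $y_j\in J_\omega$ with
\[
B^{(k)}(y_j)=t_\omega+jL^{-k-1},\qquad0\leq j\leq2L-2.
\]
By the Lipschitz bound, the open intervals with centers $y_j$ and length
\[
L^{-k-1}/\lambda_k=2sMN^{-k-1}
\]
are pairwise disjoint and contained in $J_\omega$. On the $j$-th of them, $B^{(k)}$ differs from $B^{(k)}(y_j)$ by at most $L^{-k-1}$. Divide this interval into $M$ equal parts, and let $x_{\omega(j,1)},\dots,x_{\omega(j,M)}$ be their midpoints. Then (a) and (b) hold for length $k+1$.

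\step{3}{The function and the measure}
Set $B=\sum_kb_k$, so that $\Im B>0$ in the open half-plane. By \eqref{EQ:param}, there is $\gamma\in(a/2,1)$ with $N^\gamma<L$. By \eqref{EQ:bk}, the $C^\gamma$-norm of $b_k$ is $O((k+1)N^{k\gamma}L^{-k})$. Hence $B$ is bounded and $\gamma$-H\"older on the closed half-plane.

An infinite word determines a nested sequence of intervals, and thus a point $x$. By (b) and uniform convergence,
\[
B(x)=\sum_{\nu\geq1}j_\nu L^{-\nu}.
\]
Let all the $j_\nu$ and $l_\nu$ be independent random variables. We take $l_\nu$ uniform, and $j_\nu$ distributed as the sum of two independent uniform digits in $\{0,\dots,L-1\}$. Let $\mu$ be the law of $x$. Then (i) holds. For $|\omega|=k$, the measure $B_*(1_{J_\omega}\mu)$ has density $\mu(J_\omega)L^k\Lambda(L^k(t-t_\omega))$. Moreover,
\begin{equation}\label{EQ:mass}
\mu(J_\omega)\leq(LM)^{-k},\qquad\sum_{|\omega|=k,\ t_\omega=jL^{-k}}\mu(J_\omega)\leq L^{-k}\quad(j\in\Z),
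\end{equation}
since the last sum is the probability that two independent uniform variables in $\{0,\dots,L^k-1\}$ add up to $j$.

\step{4}{The smoothing estimate}
Suppose that $\psi$ is constant on each $J_\omega$ with $|\omega|=k$. Then $B_*(\psi\mu)$ has density
\[
\sum_je_jL^k\Lambda(L^kt-j),\qquad e_j=\sum_{|\omega|=k,\ t_\omega=jL^{-k}}\int_{J_\omega}\psi\,d\mu.
\]
By \eqref{EQ:mass} and the Cauchy--Schwarz inequality, $\sum_j|e_j|^2\leq L^{-k}\|\psi\|_{L^2(\mu)}^2$. At most two terms of the density are non-zero at any point. Its $L^2$-norm is therefore $\lesssim\|\psi\|_{L^2(\mu)}$, and that of its derivative is $\lesssim L^k\|\psi\|_{L^2(\mu)}$. It follows that
\begin{equation}\label{EQ:step}
\|B_*(\psi\mu)\|_{H^\beta(\R)}\lesssim L^{k\beta}\|\psi\|_{L^2(\mu)}.
\end{equation}

Now let $p$ be smooth on $[-1,1]$, and write
\[
\mathcal E(p)=\int_{-1}^1|p|^2dx+\int_{-1}^1\int_{-1}^1\frac{|p(x)-p(y)|^2}{|x-y|^{1+a}}\,dx\,dy.
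\]
On each $J_\omega$ with $|\omega|=k$, let $p_k$ be the Lebesgue mean of $p$ over that interval. Then $p_k\to p$ uniformly on the support of $\mu$. By \eqref{EQ:mass} and Jensen's inequality,
\[
\|p_{k+1}-p_k\|_{L^2(\mu)}^2\leq\Big(\frac N{LM}\Big)^{k+1}\sum_{|\omega|=k}\int_{J_\omega}|p-p_k|^2dx\lesssim\Big(\frac N{LM}\Big)^{k+1}N^{-ka}\,\mathcal E(p).
\]
Apply \eqref{EQ:step} to $p_0$ and to each difference $p_{k+1}-p_k$. The resulting series converges by \eqref{EQ:param}, and we obtain $\|B_*(p\mu)\|_{H^\beta(\R)}^2\leq C\mathcal E(p)$.

Finally, transfer $B$ and $\mu$ to the disc by the map $z\mapsto(z-i)/(z+i)$. It is bi-Lipschitz on bounded subsets of the closed half-plane, so (ii) follows from \eqref{EQ:Douglas}. The function $B$ is bounded, and is real for real $x$ with $|x|\geq2$. By reflection it is analytic at infinity, so the transferred function is $\gamma$-H\"older on all of $\overline\D$.
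\end{proof}

\subsection{Powers of analytic multipliers}

\begin{proof}[Proof of Theorem~\ref{THM:ANALYTIC}]
Let $f$ be the function from Theorem~\ref{THM:FAIL}. If $[f^k]_A=[f^{k+1}]_A$ for some $k<d$, then multiplication by $f^{d-1-k}$ gives $f^{d-1}\in[f^d]_A\subseteq[f^d]$, a contradiction. This proves the second assertion.

For the first, write $D_A=\prod_{i\in A}\partial/\partial z_i$. For analytic $F$, the norm $\|F\|_\alpha$ is comparable to $\sum_A\|D_AF\|_{L^2(V)}$, with $V$ as in the proof of Lemma~\ref{LEM:TRACE}. Let $f$ be a multiplier of $\hil_A^\alpha$ with $\Re f>0$. If $\Psi$ is analytic in the right half-plane, the chain rule gives
\[
D_A(\Psi\circ f)=\sum_{k=0}^d\Psi^{(k)}(f)\,P_{A,k},
\]
where the functions $P_{A,k}$ do not depend on $\Psi$. The function $f$ is bounded, and all its powers lie in $\hil^\alpha$. Taking $\Psi(z)=z^k$ for $k=0,\dots,d$ in turn, we find that each $P_{A,k}$ belongs to $L^2(V)$. Hence
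\[
\|\Psi\circ f\|_\alpha\leq C(f)\max_{0\leq k\leq d}\ \sup_{f(\D^d)}|\Psi^{(k)}|.
\]
In particular, $1/(f+\varepsilon)\in\hil_A^\alpha$ for $\varepsilon>0$. Approximating it by polynomials shows that $f^{d+1}/(f+\varepsilon)\in[f^{d+1}]_A$. Since $|z+\varepsilon|\geq|z|$ for $\Re z>0$, the derivatives of $z^{d+1}/(z+\varepsilon)$ of order at most $d$ are bounded on $f(\D^d)$, uniformly in $\varepsilon$. So $f^{d+1}/(f+\varepsilon)$ stays bounded in $\hil^\alpha$ as $\varepsilon\to0$, and it converges uniformly to $f^d$. We conclude that $f^d\in[f^{d+1}]_A$. The reverse inclusion holds because $f^d$ is a multiplier and $f$ is a limit of polynomials.
\end{proof}

\end{document}
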